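\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\R{\mathbb R}
\newcommand{\hQ}{\widehat Q}

\begin{document}
\title{Toric origami structures on $4$-manifolds and on products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Masuda and Park proved that every simply connected closed $4$-manifold with an effective $T^2$-action is a toric origami manifold. We remove the assumption on the fundamental group by giving a finite criterion, necessary and sufficient, for an action on any closed orientable $4$-manifold to be toric origami. We determine the diffeomorphism types of orientable toric origami $4$-manifolds with nonzero Euler characteristic, and the fundamental groups of all orientable ones. We also solve a problem of Masuda and Park by showing that a product of two toric origami manifolds is toric origami only if one factor is symplectic toric. Finally, in each even dimension at least $6$, we find a quasitoric manifold which is not homotopy equivalent to any toric origami manifold.
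\end{abstract}

\maketitle

\section*{Introduction}

An \emph{origami form} is a closed $2$-form which is symplectic outside a hypersurface, the \emph{fold}, and degenerates there in the simplest way, with null directions forming a circle fibration. A \emph{toric origami manifold} carries such a form together with an effective Hamiltonian action of a torus of half its dimension. Extending the theorem of Delzant \cite{De}, Cannas da Silva, Guillemin and Pires \cite{CGP} classified these manifolds by \emph{origami templates}, which are Delzant polytopes glued along facets. Their classification does not tell us whether a given torus action comes from a template.

Masuda and Park \cite{MP} proved that every effective $T^2$-action on a simply connected closed $4$-manifold does. Holm and Pires \cite{HP2} computed the fundamental groups of orientable toric origami manifolds and, in dimension $4$, their Betti numbers. They used these to rule out certain non-simply connected $4$-manifolds. In every even dimension at least $6$, Ayzenberg, Masuda, Park and Zeng \cite{AMPZ} found quasitoric manifolds which are not equivariantly homeomorphic to toric origami manifolds.

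In this paper, we treat $4$-manifolds with arbitrary fundamental group. We show that a locally standard action is toric origami if and only if its orbit surface has a polygonal decomposition of a certain kind, and this can be decided in finitely many steps (Theorem~\ref{thm:crit}). An action on an orientable manifold which is not locally standard is never toric origami, so the orientable case is completely covered. We then construct such decompositions on surfaces of any genus, orientable or not (Theorem~\ref{thm:conn}). For instance, when the non-free orbits form a connected set, a locally standard $M$ is toric origami exactly when $\chi(M)\ge3$ or $M=S^4$.

The equivariant statement of Masuda and Park fails in general, even for locally standard actions with fixed points and $\pi_1=\Z$. It survives if we are allowed to change the action: \emph{a closed orientable $4$-manifold with $\chi\ne0$ is diffeomorphic to a toric origami manifold if and only if it admits an effective $T^2$-action and its fundamental group is free} (Theorem~\ref{thm:diff}). We list these manifolds. We also list the fundamental groups of all orientable toric origami $4$-manifolds (Theorem~\ref{thm:pi}). We do not determine the diffeomorphism types when $\chi=0$, and our criterion does not cover the non-orientable $4$-manifolds with a one-sided fold.

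Masuda and Park also asked whether a product of two toric origami manifolds can be toric origami when neither factor is symplectic toric, and they settled the case of products of spheres. We show that this never happens, in any dimension (Theorem~\ref{thm:prod}). As an application, we strengthen the result of \cite{AMPZ} from equivariant homeomorphism to homotopy equivalence (Theorem~\ref{thm:high}).

The paper is organized as follows. Section~\ref{s1} collects what we need on locally standard actions and templates. The criterion is proved in Section~\ref{s2} and applied in Sections~\ref{s3} and~\ref{s4}. Section~\ref{s5} deals with products, and Section~\ref{s6} with higher dimensions.

\section{Locally standard actions and toric origami manifolds}\label{s1}

Unless stated otherwise, $M$ is a closed connected smooth $2n$-manifold with an effective smooth action of $T=T^n$, and $Q=M/T$. We identify $\operatorname{Hom}(S^1,T)$ with $\Z^n$. The action is \emph{locally standard} if it is locally isomorphic to a faithful representation of $T$ on $\C^n$. Then $Q$ is a manifold with corners. Each facet $F$ of $Q$ has a \emph{label} $\lambda(F)$, a primitive vector defined up to sign which generates the isotropy circle over $F$. The labels of facets with a common point form part of a basis of $\Z^n$.

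\begin{theorem}[\cite{KK}, see also \cite{OR1,Wi}]\label{thm:KK}
Every manifold with corners labelled in this way comes from a locally standard action. If $H^2(Q;\Z)=0$, then every label-preserving diffeomorphism from $Q$ to another such orbit space lifts to an equivariant diffeomorphism.
\end{theorem}

An \emph{origami template} is a finite collection of Delzant polytopes in $\R^n$ with some \emph{fold facets}, each of which is single or paired with a facet of another polytope. Paired facets coincide and the two polytopes agree near them. Distinct fold facets of one polytope are disjoint. The graph $\Gamma$ whose nodes are the polytopes and whose edges are the pairs is connected.

Toric origami manifolds correspond bijectively to templates \cite{CGP}. We say that $M$ \emph{is toric origami} if it is equivariantly diffeomorphic to one of them. We use the following facts from \cite{CGP,HP1,MP,AMPZ}.
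\begin{itemize}
\item $Q$ is obtained by gluing the polytopes along the paired facets, and it is homotopy equivalent to $\Gamma$.
\item The template is \emph{co\"orientable} if it has no single facet. This holds if and only if the action is locally standard, and it holds whenever $M$ is orientable. The submanifold over a face of $Q$ is then toric origami.
\item A single facet corresponds to a one-sided component $Z$ of the fold, fixed pointwise by an involution $\epsilon\in T$. The null fibration of $Z$ is given by a free action of a circle in $T/\langle\epsilon\rangle$, and its base is a symplectic toric manifold.
\end{itemize}

\begin{lemma}\label{lem:supp}
Suppose that the template is co\"orientable. Each facet $F$ of $Q$ determines an affine function $\ell_F$ on $\R^n$, with linear part $v_F=\pm\lambda(F)$, such that the following holds. If a polytope $P$ of the template meets $F$, then $\ell_F\ge0$ on $P$, and $P\cap F$ is the facet of $P$ on which $\ell_F=0$. In particular, distinct facets meeting $P$ have distinct vectors $v_F$.
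\end{lemma}

\begin{proof}
The facet $F$ is a union of non-fold facets of polytopes. Any two of these are joined by a chain in which consecutive members meet along a fold. Since polytopes agree near folds, all of them have the same supporting half-space. Finally, a convex polytope has at most one facet with a given inward normal.
\end{proof}

\begin{lemma}\label{lem:tree}
Suppose that the template is co\"orientable and $\Gamma$ is a tree. Then every face of $Q$ contains a vertex and becomes a standard disc after rounding corners. If $Q$ has the face poset of a simple polytope, then it is diffeomorphic to that polytope as a manifold with corners.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:supp}, a face of $Q$ meets each polytope in at most one face. So it is glued from polytopes along a subtree of $\Gamma$, and is a boundary connected sum of discs. The polytope at a leaf of this subtree has a vertex lying on no fold.

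Davis \cite[Theorem 4.2]{Da} proved that two combinatorially equivalent compact contractible manifolds with contractible faces are diffeomorphic if their corresponding $4$-dimensional faces are diffeomorphic relative to the boundary. This applies here, because by Cerf's theorem every diffeomorphism of $S^3$ extends over $D^4$.
\end{proof}

\section{Decompositions associated to origami templates}\label{s2}

In this section and the next two, $n=2$. For a locally standard action, $Q$ is a compact surface. A boundary component of $Q$ either has no corner and is a single facet, or has $d\ge2$ corners and $d$ facets. The number of corners of $Q$ is $\chi(M)$.

We call primitive vectors $v,w\in\Z^2$ \emph{joinable} if there is $u\in\Z^2$ with
\[
\det(v,u)=\det(u,w)=1.
\]
In that case $v+w=\det(v,w)\,u$. Thus $v$ and $w$ are joinable if and only if $w=-v$, or $\det(v,w)$ is nonzero and divides $v+w$. The relation is symmetric, and it implies $v\ne w$. It holds when $v,w$ is a basis of $\Z^2$. We shall often use the following observation.
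\begin{equation}\label{eq:sign}
\text{If $a,b$ and $a,c$ are both bases, then one of $\pm c$ is joinable to $b$.}
\end{equation}
Indeed, choose the sign so that $\det(b,a)=\det(a,\pm c)$.

A cyclic sequence $v_1,\dots,v_m$ $(m\ge2)$ of primitive vectors is \emph{admissible} if the vectors are distinct, they occur in this cyclic order around the origin in one of the two directions, and consecutive ones are joinable. Any two or three pairwise joinable vectors form an admissible sequence.

Let $\hQ$ be the surface obtained from $Q$ by collapsing each boundary circle without corners to a point. We mark these points, and we mark one interior point of each remaining facet. So the marked points correspond to the facets.

\begin{definition}
An \emph{admissible decomposition} of $\hQ$ consists of a choice of sign $v_F=\pm\lambda(F)$ for each facet $F$ and a decomposition of $\hQ$ into polygonal cells, bigons allowed, such that
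\begin{enumerate}
\item the vertices are exactly the marked points, and
\item the vectors read around the boundary of each cell form an admissible sequence.
\end{enumerate}
\end{definition}

The boundary edges of such a decomposition correspond to the corners of $Q$. When $Q$ is a disc, this point of view is close to the weighted spheres of \cite{AMPZ}.

\begin{theorem}\label{thm:crit}
A $4$-manifold $M$ with a locally standard $T^2$-action is toric origami if and only if $\partial Q\neq\emptyset$ and $\hQ$ has an admissible decomposition.
\end{theorem}

\begin{proof}
Suppose that $M$ comes from a template, which is necessarily co\"orientable. Take the vectors $v_F$ of Lemma~\ref{lem:supp}. The non-fold edges of a polygon $P$ of the template lie in distinct facets $F_1,\dots,F_m$, where $m\ge2$. Their inward normals $v_{F_1},\dots,v_{F_m}$ are in cyclic order. Two consecutive non-fold edges either meet or are separated by one fold edge, so their normals are joinable by the Delzant condition.

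Now collapse each facet without corners. In the interior of each other facet, collapse a closed arc containing all end points of folds on that facet. This turns $Q$ into $\hQ$, and $P$ into a cell with vertices $F_1,\dots,F_m$. We obtain an admissible decomposition.

Conversely, suppose that an admissible decomposition is given. If $w_1,\dots,w_s$ are the primitive generators of a complete non-singular fan, put
\[
P(w_1,\dots,w_s)=\{x\in\R^2\mid \langle w_i,x\rangle\ge-|w_i|\text{ for all }i\}.
\]
This polygon is circumscribed about the unit circle, so it is a Delzant polygon with the given normal fan. If two such fans have three consecutive generators $v,u,w$ in common, then the polygons agree near the edge with normal $u$.

For each joinable pair fix a vector $u(v,w)$ as in the definition, with $u(w,v)=-u(v,w)$. Read each cell so that its vectors $v_1,\dots,v_m$ run counterclockwise, and put $u_i=u(v_i,v_{i+1})$. Then $u_i$ lies in the counterclockwise angle from $v_i$ to $v_{i+1}$. So $v_1,u_1,\dots,v_m,u_m$ generate a complete non-singular fan. Assign the polygon $P(v_1,u_1,\dots,v_m,u_m)$ to the cell. Its edges with normals $u_i$ correspond to the sides of the cell, and they will be the fold edges.

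Consider an edge of the decomposition with end vectors $v,w$, and put $u=u(v,w)$. If it is an interior edge, it corresponds to two fold edges. If it is a boundary edge, then $v,w$ is a basis and it corresponds to one fold edge. In this case we add the triangle $P(v,w,-v-w)$, and take its edge with normal $-v-w=\pm u$ as a second fold edge.

In both cases each of the two fold edges has normal $\pm u$, and its neighbours have normals $v$ and $w$. If the two normals are equal, we pair the two edges. If they are opposite, we add the quadrilateral $P(v,u,w,-u)$ and pair each of the two edges with the matching edge of this quadrilateral.

The result is a co\"orientable template. Its orbit space is obtained from $\hQ$ by truncating all vertices, thickening some edges into bands, and replacing each boundary edge by a corner. This is $Q$ with its labels. Since $H^2(Q;\Z)=0$, Theorem~\ref{thm:KK} completes the proof.
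\end{proof}

\begin{remark}
A bigon which shares a side with another cell can be absorbed into that cell by deleting the side. So we may assume that the decomposition is a single bigon or has no bigon. In the second case, if there are $V$ vertices, $e$ edges and $f$ cells, then $3f\le 2e$ and $V-e+f=\chi(\hQ)$. Hence $f\le 2V-2\chi(\hQ)$, and the criterion is a finite check.
\end{remark}

\begin{corollary}\label{cor:two}
If $Q$ has at most two facets, then $M$ is toric origami exactly in the following cases.
\begin{enumerate}
\item $Q$ is a disc with two corners, and $M=S^4$.
\item $Q$ is an annulus with labels $(1,0)$ and $(-1,k)$ in a suitable basis, where $k\ge0$, and $M=S^1\times L(k,1)$. Here $L(0,1)=S^1\times S^2$.
\end{enumerate}
\end{corollary}

\begin{proof}
All cells must be bigons, so we may assume that there is only one. Its two vertices are distinct. Hence $\hQ$ is either the bigon itself or the sphere obtained by identifying its sides. In the second case use the basis $v,u$, with the sign of $u$ changed if necessary.
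\end{proof}

\begin{example}\label{ex:ann}
Let $Q$ be an annulus. Give one boundary component two corners and the labels $(1,0),(0,1)$. Give the other no corner and the label $(p,q)$. Then $\chi(M)=2$ and $\pi_1(M)=\Z$.

An admissible decomposition must contain a triangle, since there are three vertices. So the three labels must be pairwise joinable for some choice of signs. Conversely, in that case two triangles decompose $\hQ$. Therefore $M$ is toric origami if and only if
\[
p\equiv\pm1 \pmod q\quad\text{and}\quad q\equiv\pm1\pmod p .
\]
This holds for $(p,q)=(2,3)$ and fails for $(p,q)=(2,5)$.
\end{example}

\section{$4$-dimensional case}\label{s3}

For a locally standard action, let $G(M)$ be the graph whose nodes are the facets of $Q$, two facets being adjacent when their labels form a basis of $\Z^2$. The facets of any one boundary component span a connected subgraph. Our aim in this section is the following theorem, in which $M$ need not be orientable or have a fixed point.

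\begin{theorem}\label{thm:conn}
Let $M$ be a $4$-manifold with a locally standard $T^2$-action. If $Q$ has at least three facets and $G(M)$ is connected, then $M$ is toric origami.
\end{theorem}

Together with Corollary~\ref{cor:two}, this gives the next statement. It contains the theorem of Masuda and Park, because a simply connected $M$ is locally standard and its orbit space is a disc with at least two corners \cite{OR1}.

\begin{corollary}
If the action is locally standard and $\partial Q$ is nonempty and connected, then $M$ is toric origami if and only if $\chi(M)\ge3$ or $M=S^4$.
\end{corollary}

We begin with discs. The induction below is that of \cite[\S4]{MP}, which rests on \cite[Lemma 1.3]{HM}. We need the additional freedom to prescribe two signs.

\begin{lemma}\label{lem:disc}
Let $Q$ be a disc with $d\ge2$ corners. Any choice of signs on two consecutive facets extends to an admissible decomposition whose cells are bigons and triangles.
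\end{lemma}

\begin{proof}
Let $v_1,\dots,v_d$ be the labels in cyclic order, with the signs of $v_1,v_2$ prescribed. We may assume that $v_1=(1,0)$ and $v_2=(0,1)$. When $d=2$, take one bigon.

Let $d\ge3$. There is $j\notin\{1,2\}$ such that $v_j$ has maximal Euclidean norm among all the labels. We have $v_{j-1}\pm v_{j+1}=av_j$ for one of the signs and some $a\in\Z$. Since $v_{j-1}$ is not parallel to $v_j$, maximality gives $|a|\le1$.

If $|a|=1$, then $v_{j-1},v_{j+1}$ is a basis. Delete $v_j$ and apply the induction hypothesis. Then attach the triangle with vertices $j-1,j,j+1$, using either sign for $v_j$.

If $a=0$, then $v_{j+1}=\pm v_{j-1}$, so $d\ge4$. One of $j\pm1$ is not in $\{1,2\}$, and by symmetry we may assume that it is $j+1$. Delete $v_j$ and $v_{j+1}$, and apply the induction hypothesis. Choose the sign so that $v_{j+1}=-v_{j-1}$. Then attach the triangle with vertices $j-1,j+1,j+2$, followed by the triangle with vertices $j-1,j,j+1$. In each of them the three vectors are pairwise joinable.
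\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
The surface $Q$ is the connected sum of a planar surface, with the same labelled boundary, and a closed surface. We treat the planar surface first. We denote a vertex and its vector by the same letter, and call an edge \emph{unimodular} if its end vectors form a basis.

\emph{The planar case.} Order the boundary components $C_1,C_2,\dots$ so that each $C_i$ with $i\ge2$ has a facet adjacent in $G(M)$ to a facet of an earlier component. If $Q$ has a corner, we choose $C_1$ to contain one. We add the components one at a time. At each stage all cells will be bigons or triangles, and every vertex will lie on a unimodular edge.

If $C_1$ has corners, we start with Lemma~\ref{lem:disc}. Otherwise we start with $C_1$ and $C_2$, that is, with a sphere divided into two bigons.

Let $C_i$ be the next component. Let $c$ be a facet of $C_i$ adjacent to an existing vertex $a$, and let $ab$ be a unimodular edge. Double this edge to create a bigon. By \eqref{eq:sign}, we can choose the sign of $c$ so that $c$ is joinable to $b$. If $C_i$ has no corner, place $c$ inside the bigon and join it to $a$ and $b$. This gives two admissible triangles, and the edge $ac$ is unimodular.

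Suppose that $C_i$ has corners, and let $d$ be a facet next to $c$. By \eqref{eq:sign}, we can choose the sign of $d$ so that $d$ is joinable to $a$. Lemma~\ref{lem:disc} gives a decomposition of a disc bounded by $C_i$ with these signs on $c$ and $d$. Double its edge $cd$ to create a second bigon.

The triangles $bac$ and $adc$ are admissible, and together they form a quadrilateral $badc$. Two copies of this quadrilateral, glued along $ad$ and $cb$, form an annulus. Its boundary circles are bigons on $a,b$ and on $c,d$. Remove the interiors of the two bigons created above and insert this annulus. We obtain an admissible decomposition of the connected sum. There are two ways to attach the annulus at $c,d$, and they differ by a reflection. So we can realize the required orientation of $C_i$ relative to the earlier components.

\emph{Handles and cross-caps.} If all cells were bigons, there would be only two vertices. So the decomposition of the planar surface contains a triangle $abc$.

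Both the torus and $\R P^2$ have a decomposition into triangles with exactly three vertices, in which every triangle contains all three. For the torus, divide the $3$-coloured equilateral triangulation of the plane by the translations preserving colours. For $\R P^2$, divide the octahedron by the antipodal map.

Name the three vertices $a,b,c$, remove one open triangle, and substitute what remains for the interior of our triangle $abc$. This adds a handle or a cross-cap. It introduces no vertex, and all new cells are admissible triangles. Repeating the operation, we reach $\hQ$, and Theorem~\ref{thm:crit} applies.
\end{proof}

\begin{remark}
Example~\ref{ex:ann} shows that connectedness of $G(M)$ cannot be omitted from Theorem~\ref{thm:conn}, and also that it is not a necessary condition.
\end{remark}

\section{Diffeomorphism types and fundamental groups}\label{s4}

In this section $M$ is orientable. We write $F_r$ for the free group of rank $r$, and $M_{\rm lab}\subset\Z^2$ for the sublattice generated by the labels. Holm and Pires \cite{HP2}, completing a result of \cite{MP}, proved that a toric origami manifold satisfies
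\begin{equation}\label{eq:pi}
\pi_1(M)\cong \Z^2/M_{\rm lab}\times\pi_1(Q),
\end{equation}
where the first factor is cyclic.

Call a $4$-manifold \emph{elementary} if it is $S^4$ or a connected sum of copies of $\C P^2$, $\overline{\C P^2}$ and $S^2\times S^2$. By \cite{OR1}, these are exactly the manifolds with a locally standard action over a disc with $d\ge 2$ corners, and then $b_2=d-2$. An elementary manifold is determined by $b^+$, $b^-$ and whether it is spin.

\begin{theorem}\label{thm:diff}
For a closed connected orientable smooth $4$-manifold $M$ with $\chi(M)\ne0$, the following are equivalent.
\begin{enumerate}
\item $M$ is diffeomorphic to a toric origami manifold.
\item $M$ admits an effective smooth $T^2$-action and $\pi_1(M)$ is free.
\item $M$ is diffeomorphic to $X\sharp\, r(S^1\times S^3)$, where $X$ is elementary and $b^+(X)\ge r$, $b^-(X)\ge r$.
\end{enumerate}
\end{theorem}

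Connected sum decompositions of $T^2$-manifolds with fixed points are due to Orlik--Raymond \cite{OR2} and Pao \cite{Pao}. The new point is the equivalence with (1), but we prove all the implications. The first lemma uses the device by which squares of Dehn twists extend from an unknotted torus over $S^4$, cf.\ \cite{Mo}.

\begin{lemma}\label{lem:twist}
Let the action be locally standard. Let $F$ be a facet with label $v$, and let $C$ be a boundary component not containing $F$. Replacing every label $w$ on $C$ by $\tau(w)=w\pm2\det(w,v)v$, with a fixed sign, does not change the diffeomorphism type of $M$.
\end{lemma}

\begin{proof}
We may assume that $v=(0,1)$. As an automorphism of $T$, $\tau$ is then $(s,t)\mapsto(s,s^{\pm2}t)$. Replace a collar of $C$ in $Q$ by a disc $D$, and let $M_0$ be the manifold over the resulting surface. Then $M$ is obtained from $M_0$ by removing $T\times D$ and gluing in the part of $M$ over the collar. If we compose the gluing map with $\tau\times\mathrm{id}$, we get the manifold with the new labels. So it suffices to find a diffeomorphism of $M_0$ which restricts to $\tau\times\mathrm{id}$ on $T\times D$.

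The part of $M_0$ over a half-disc along $F$ is $S^1\times B^3$, where $B^3$ is the unit ball in $\C\times\R$ and $(s,t)(\theta,z,h)=(s\theta,tz,h)$. We may place $D$ in the orbit space of $S^1\times\frac12B^3$. There the map $(\theta,z,h)\mapsto(\theta,\theta^{\pm2}z,h)$ restricts to $\tau\times\mathrm{id}$ on $T\times D$. It is given by a loop in $SO(3)$ which is a square, and hence null-homotopic. A null-homotopy extends the map over $S^1\times B^3$ so that it is the identity near the boundary.
\end{proof}

\begin{lemma}\label{lem:normal}
Suppose that the action is locally standard and has a fixed point. Then $M$ has another locally standard action, with planar orbit space, for which $G(M)$ is connected.
\end{lemma}

\begin{proof}
Let $g$ be the genus of $Q$, and let $F$ be a facet with label $v$. Choose a subsurface which is a half-disc along $F$ with $g$ handles. The part of $M$ over it is $S^1\times Y$, where $Y$ is $\partial(\Sigma\times D^2)$ with a ball removed, and $\Sigma$ has genus $g$ and one boundary circle. Thus $Y$ is a punctured connected sum of $2g$ copies of $S^1\times S^2$.

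A half-disc with $2g$ holes, all labelled $v$, gives the same $Y$, cf.\ \cite{Ra}. Every diffeomorphism of $\partial Y=S^2$ extends over $Y$. So we may exchange the two subsurfaces and assume that $Q$ is planar.

Let the labels at one corner be $(1,0)$ and $(0,1)$. By Lemma~\ref{lem:twist}, we may apply the maps $(x,y)\mapsto(x\pm2y,y)$ and $(x,y)\mapsto(x,y\pm2x)$ to the labels on any other boundary component. One of these maps decreases $|x|+|y|$ unless $xy=0$ or $|x|=|y|$. So we may assume that every other component has a label $(x,y)$ with $|x|,|y|\le1$. Such a label forms a basis with $(1,0)$ or with $(0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diff}]
Since $\chi(M)\ne0$, every $T^2$-action on $M$ has a fixed point. So (1) implies (2) by \eqref{eq:pi}.

Assume (2). By the slice theorem and orientability, the action is locally standard except possibly at isolated orbits with finite cyclic isotropy group \cite{OR1}. Suppose that $E$ is such an orbit, with isotropy of order $k\ge2$. The fundamental group of a nearby principal orbit has index $k$ in $\pi_1(E)$, and it dies in $M$ because there is a fixed point. So $\pi_1(E)$ has finite image in $\pi_1(M)$.

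On the other hand, since $\partial Q\ne\emptyset$, there is a homomorphism $\pi_1(Q\setminus\{E\})\to\Z/k$ sending a small loop around the point $E$ to a generator. The meridian of $E$ in $M$ covers this loop $k$ times. So we get a homomorphism $\pi_1(M)\to\Z/k$, and it maps $\pi_1(E)$ onto $\Z/k$. Thus $\pi_1(M)$ has torsion, a contradiction.

Hence the action is locally standard, and we may assume that it is as in Lemma~\ref{lem:normal}. Either $Q$ is a disc with two corners or Theorem~\ref{thm:conn} applies. This proves (1).

We deduce (3) from the same action. Let $Q$ have $r+1$ boundary components and $d$ corners. Take an arc joining two components at facets whose labels form a basis. Its preimage is a non-separating $3$-sphere. Surgery on this sphere splits off $S^1\times S^3$, merges the two components, creates two corners and keeps the set of labels. After $r$ steps we have $M=X\sharp\, r(S^1\times S^3)$, with $X$ elementary and $b_2(X)=d+2r-2$.

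By Novikov additivity, the signature $\sigma(X)=\sigma(M)$ is the sum of the signatures of the manifolds over discs bounded by the components of $\partial Q$. A component without corners gives $S^1\times S^3$, and one with $d_i$ corners gives a manifold with $b_2=d_i-2$. So $|\sigma(X)|\le d-2$, and therefore $b^\pm(X)\ge r$.

Finally assume (3). We may suppose that $r\ge1$. Choose an elementary $X_0$ with $b^\pm(X_0)=b^\pm(X)-r$, which is spin if $X$ is spin. Give it an action with labels $(1,0),(0,1)$ at some corner. Make $r$ holes in its orbit disc. Label all of them $(1,0)$ if $X$ is spin, and $(1,1)$ otherwise. By the last two paragraphs, the resulting $T^2$-manifold is $X'\sharp\, r(S^1\times S^3)$ with $X'$ elementary and $b^\pm(X')=b^\pm(X)$.

The spheres over the facets of $X'$ generate $H_2(X')$, and their self-intersections are $\pm\det(v_{i-1},v_{i+1})$, where $v_1,v_2,\dots$ are the labels in cyclic order. So $X'$ is spin if and only if its labels take only two values modulo $2$. The same holds for $X_0$. Hence $X'$ is spin exactly when $X$ is, and $X'\cong X$. This proves (2).
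\end{proof}

Without fixed points the first factor in \eqref{eq:pi} can be nontrivial, but it is severely restricted.

\begin{theorem}\label{thm:pi}
The fundamental groups of orientable toric origami $4$-manifolds are exactly
\[
F_r\ (r\ge0),\qquad \Z\times\Z,\qquad \Z/k\times\Z\ (k\ge2),
\]
\[
\Z/2\times F_r\ (r\ge2),\qquad \Z/3\times F_r\ (r\ge3\text{ odd}).
\]
\end{theorem}

\begin{proof}
In a complete non-singular fan in $\R^2$, the two neighbours of a generator $w$ add up to $aw$ for an integer $a$, which we call the \emph{number} of $w$. We use the following facts from \cite[\S2.5]{Fu}, where $s$ is the number of rays. The numbers add up to $3s-12$. They all equal $-1$ if $s=3$, two of them vanish if $s=4$, and one of them equals $1$ if $s\ge5$. A generator with number $1$ can be removed, which lowers the numbers of its neighbours by $1$.

Write $\Z^2/M_{\rm lab}=\Z/k$ with $k\ge0$, and $\pi_1(Q)=F_r$. We may assume that $k\ne1$. Then $Q$ has no corner, and $k$ divides the determinant of any two labels. Take an admissible decomposition. If all cells are bigons, then $r=1$ by Corollary~\ref{cor:two}. Otherwise some cell has $m\ge3$ vertices. Then $k\ne0$, because a line contains only two primitive vectors.

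Suppose that $k\ge3$. In the fan $v_1,u_1,\dots,v_m,u_m$ of this cell, the number of $u_i$ is $a_i=\det(v_i,v_{i+1})$, a multiple of $k$. Let $b_i$ be the number of $v_i$. Remove all $v_i$ with $b_i=1$. The remaining $v_i$ keep their numbers, and each $a_i$ drops by at most $2$.
\begin{itemize}
\item If three rays remain, then every $v_i$ was removed and $a_i=1$.
\item If four rays remain, then at most one $v_i$ is left. So every $a_i$ has dropped and one of them has become $0$, which gives $a_i\in\{1,2\}$.
\item If at least five rays remain, then some $a_i$ has become $1$, so $a_i\in\{1,2,3\}$.
\end{itemize}
Only the last case is possible, and $k=3$.

Now let $k=3$, and consider any cell, with $m\ge2$ vertices. Put $A=\sum a_i$ and $B=\sum b_i$, so that $A+B=6m-12$. The vectors $v_1,3u_1,\dots,v_m,3u_m$ generate a complete fan which is non-singular for the lattice $M_{\rm lab}$. Its numbers are $3b_i$ and $a_i/3$, so $A/3+3B=6m-12$. Hence $A=9(m-2)/2$, and $(m-2)/2$ is an integer congruent to $A$ modulo $2$. In the sum of $A$ over all cells, the determinant of each edge occurs twice up to sign. Therefore $r-1=-\chi(Q)=\sum_{\rm cells}(m-2)/2$ is even.

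It remains to realize the groups. Corollary~\ref{cor:two} gives those with $r\le1$. For the others, start with a sphere divided into bigons with vertices $(1,0)$ and $(-1,0)$. Split some of the bigons by a path between these two vertices. Let the path pass through one new vertex $(0,1)$ if $k=1$, through one new vertex $(1,2)$ if $k=2$, and through two new vertices $(2,3),(1,3)$ if $k=3$. All cells are admissible, and each new vertex raises $r$ by one.
\end{proof}

\section{Products of toric origami manifolds}\label{s5}

We return to arbitrary dimensions. The product of a toric origami manifold and a symplectic toric manifold is toric origami. The following converse answers the problem posed in \cite[\S5]{MP}.

\begin{theorem}\label{thm:prod}
Let $M$ and $M'$ be toric origami manifolds. If $M\times M'$ with the product action admits a toric origami form, then $M$ or $M'$ admits a toric symplectic form.
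\end{theorem}

We write $T'$ and $Q'$ for the torus and the orbit space of $M'$. The first lemma is a standard argument from the theory of tree-width, cf.\ \cite{ST}.

\begin{lemma}\label{lem:helly}
Let $X$ be the universal cover of the orbit space of a co\"orientable template, divided into the lifts of the polytopes. Let $\{A_i\}$ and $\{B_j\}$ be families of connected subsets of $X$, the first of them finite, with $A_i\cap B_j\neq\emptyset$ for all $i,j$. Then some polytope meets every $A_i$, or some polytope meets every $B_j$.
\end{lemma}

\begin{proof}
The polytopes of $X$ are the nodes of a tree, and those meeting $A_i$ span a subtree. If these subtrees intersect pairwise, they have a common node by the Helly property of trees. Otherwise two of them are disjoint. An edge on the shortest path between these two corresponds to a fold facet which separates the two sets $A_i$. Every $B_j$ meets this facet, and hence meets a polytope containing it.
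\end{proof}

\begin{lemma}\label{lem:del}
Suppose that $M$ and $M'$ are co\"orientable and $Q$ is contractible. If a template for $M\times M'$ has a polytope $P$ which meets $\{q\}\times Q'$ for every vertex $q$ of $Q$, then $M$ admits a toric symplectic form.
\end{lemma}

\begin{proof}
The product action is locally standard, so the template is co\"orientable. Let $F$ be a facet of $Q$. It contains a vertex by Lemma~\ref{lem:tree}, so $P$ meets the facet $F\times Q'$. The affine function which Lemma~\ref{lem:supp} attaches to $F\times Q'$ has linear part $(\pm\lambda(F),0)$. We regard it as a function $\ell_F$ on $\R^n$, where $n=\dim Q$, and put
\[
\Delta=\{y\in\R^n\mid\ell_F(y)\ge0\text{ for all }F\}.
\]

For each vertex $q$ choose a point of $P\cap(\{q\}\times Q')$, and let $y_q\in\R^n$ be the first component of its moment image. By Lemma~\ref{lem:supp},
\[
\ell_F(y_q)=0\ \text{ if }q\in F,\qquad \ell_F(y_q)>0\ \text{ if }q\notin F.
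\]
So $y_q$ is a vertex of $\Delta$ at which the Delzant condition holds.

The map $q\mapsto y_q$ is injective. Indeed, if $y_q=y_{\bar q}$, then $q$ and $\bar q$ lie in the same facets $F_1,\dots,F_n$. The intersection of $P$ with $(F_1\cap\dots\cap F_n)\times Q'$ is a face of $P$, so it is connected. Since $F_1\cap\dots\cap F_n$ is finite, $q=\bar q$.

Each of the $n$ edges of $Q$ at $q$ ends at another vertex $\bar q$. The corresponding edge of $\Delta$ at $y_q$ contains the vertex $y_{\bar q}\ne y_q$, so it is the segment between these two points. The graph of a polyhedron with a vertex is connected. Hence the $y_q$ are all the vertices of $\Delta$, and $\Delta$ has no unbounded edge. Thus $\Delta$ is a Delzant polytope whose vertices, edges and facets correspond to those of $Q$, with the same incidences.

The graph of each face of $\Delta$ is connected, and each face of $Q$ has a vertex. It follows that every nonempty intersection of facets of $Q$ is connected. So $Q$ and $\Delta$ have the same face poset and the same labels. By Lemma~\ref{lem:tree} and Theorem~\ref{thm:KK}, $M$ is equivariantly diffeomorphic to the symplectic toric manifold of $\Delta$.
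\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prod}]
We distinguish two cases.

\emph{Both factors are co\"orientable.} Then so is the template of $M\times M'$. The spaces $Q$, $Q'$ and $Q\times Q'$ are homotopy equivalent to graphs, so $H_1(Q)\otimes H_1(Q')=0$. Hence we may assume that $Q$ is contractible.

Let $\widetilde Q'$ be the universal cover of $Q'$. Apply Lemma~\ref{lem:helly} in $Q\times\widetilde Q'$ to the sets $\{q\}\times\widetilde Q'$, where $q$ is a vertex of $Q$, and the sets $Q\times\{x\}$, where $x\in\widetilde Q'$. If a polytope meets all sets of the first kind, then $M$ is symplectic toric by Lemma~\ref{lem:del}. Otherwise some polytope projects onto $\widetilde Q'$. Then $\widetilde Q'$ is compact, so the free group $\pi_1(Q')$ is trivial and $Q'$ is contractible. Now Lemma~\ref{lem:del} applies with the factors exchanged.

\emph{One factor, say $M'$, is not co\"orientable.} Let $Z$ be a one-sided component of its fold, fixed by the involution $\epsilon\in T'$. Put $\bar T=T'/\langle\epsilon\rangle$, and let $S'\subset\bar T$ be the circle giving the null fibration of $Z$.

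The hypersurface $M\times Z$ is a component of the fixed set of $\epsilon$. The fixed set of a symplectic involution has even codimension. So $M\times Z$ lies in the fold of $M\times M'$, and is a one-sided component of it. Hence a circle $S\subset T\times\bar T$ acts freely on $M\times Z$, and $B=(M\times Z)/S$ is a symplectic toric manifold.

A fixed point of $B$ is a one-dimensional orbit in $M\times Z$. Since $Z$ has no fixed point, this orbit is $\{p\}\times O$ for a circle orbit $O\subset Z$, and $S$ acts simply transitively on it. So $(M\times O)/S$ is $T$-equivariantly diffeomorphic to $M$.

Let $H\subset\bar T$ be the isotropy group of $O$. Then $\bar T=S'\times H$, and $H$ has isolated fixed points in $Z/S'$. Thus $O$ is a component of $Z^H$. Comparing tangent representations, we see that $(M\times O)/S$ is a component of $B^H$. It is therefore a symplectic submanifold of $B$, on which $T$ acts in a Hamiltonian way. So $M$ admits a toric symplectic form.
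\end{proof}

\section{Higher dimensional case}\label{s6}

A locally standard $M$ is \emph{quasitoric} if $Q$ is a simple polytope. Theorem~\ref{thm:diff} has no analogue in higher dimensions, even for this class.

\begin{theorem}\label{thm:high}
For every $n\ge3$ there is a quasitoric $2n$-manifold which is not homotopy equivalent to any toric origami manifold. For $n\ge4$ one can take $X\times X\times(S^2)^{n-4}$, where $X=\C P^2\sharp\,\C P^2$.
\end{theorem}

\begin{proof}
Let $M$ be a toric origami manifold homotopy equivalent to a quasitoric manifold. Then $M$ is simply connected, so its template is co\"orientable and $\Gamma$ is a tree. Also $H^*(M)$ is generated in degree two. By \cite{MPa}, nonempty intersections of facets of $Q$ are connected, and
\[
H^*(M;\Z)=\Z[x_F]/(I+J).
\]
Here $I$ is generated by the products over sets of facets with empty intersection, and $J$ by the linear forms given by the rows of the matrix of labels.

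\emph{The case $n=3$.} We combine the colouring idea of \cite{AMPZ} with cohomological rigidity. Take a fullerene, that is, a simple $3$-polytope with only pentagonal and hexagonal facets, which contains a $9\times9$ rhombic array of hexagons. The dual of a fine regular subdivision of the icosahedron will do. By the four colour theorem, we can label its facets by $e_1,e_2,e_3,e_1+e_2+e_3$ so as to define a quasitoric manifold.

Suppose that $M$ is homotopy equivalent to this manifold. A simply connected $6$-dimensional torus manifold with cohomology generated in degree two is quasitoric \cite[Corollary 7.4]{Ku}. A quasitoric manifold with the same cohomology ring as one over a fullerene has the same polytope and labels, up to an automorphism of $T$ \cite[Theorem 5.2]{BEMPP}. So we may identify $Q$ with our labelled fullerene.

Apply Lemma~\ref{lem:helly} to the nine rows and the nine columns of the array. Some polytope of the template meets nine distinct facets of $Q$. By Lemma~\ref{lem:supp} these have nine distinct vectors $v_F$, but only eight vectors are available. This is a contradiction.

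\emph{The case $n\ge4$.} Suppose that $M$ is homotopy equivalent to $X\times X\times(S^2)^{n-4}$. Then $Q$ has $n+b_2(M)=2n$ facets and $\chi(M)=2^n$ vertices. Put $W=H^2(M;\R)$. The ring $H^*(M;\R)$ is the quotient of the symmetric algebra of $W$ by the ideal generated by a space $K$ of quadratic forms. There are decompositions $W=W_1\oplus W_2\oplus W_3$ and $K=K_1\oplus K_2\oplus K_3$, with $K_i\subset S^2W_i$. Here $K_1$ and $K_2$ have the form $\langle ab,a^2-b^2\rangle$, and $K_3=\langle t_1^2,\dots,t_{n-4}^2\rangle$.

By the presentation above, $K$ has a basis of $n$ products $x_Fx_{F'}$ with $F\cap F'=\emptyset$. Such a product has rank at most two, while every nonzero element of $K_1$ or $K_2$ has rank exactly two. So each of the $n$ products lies in a single $K_i$, and its two factors lie in $W_i$. No two of the products have a common factor, because $\dim W=n$ and the quotient ring is finite-dimensional. Thus the $2n$ facets are partitioned into $n$ pairs, and the two facets in each pair are disjoint. Since there are $2^n$ vertices, $Q$ has the face poset of a cube.

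The row lattice of the matrix of labels is the kernel of the map $\Z^{2n}\to H^2(M;\Z)$ given by the classes $x_F$. Each $x_F$ lies in some $W_i$, so this kernel splits into three blocks. Hence the matrix is block diagonal after an automorphism of $T$. By Lemma~\ref{lem:tree} and Theorem~\ref{thm:KK}, $M$ is equivariantly diffeomorphic to a product $X_1\times X_2\times Y$ of quasitoric manifolds, with $H^*(X_i;\R)\cong H^*(X;\R)$.

The manifold $X_1\times X_2$ lies over a face of $Q$, so it is toric origami. So are $X_1$ and $X_2$, by Theorem~\ref{thm:conn}. By Theorem~\ref{thm:prod}, one of the $X_i$ is symplectic toric and hence has $b^+=1$. But its intersection form is definite of rank two, a contradiction.
\end{proof}

\end{document}
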